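# Computing the hybridization number by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TBR distance of two unrooted phylogenetic trees is the least number of reticulations in an undirected network that displays both. Its rooted counterpart, the hybridization number $k$, also requires the network to be acyclic. The standard bound for computing it has been $O(3.18^k n)$ for over a decade. We show that the problem reduces, in randomized time $2^{O(k/\log k)}$ plus a polynomial, to counting the solutions of sparse Boolean constraint systems with only $N=O(k(\log\log k)^2)$ variables. Each constraint reads at most $N^{9/10}$ variables. The recent refutations of the Exponential Time Hypothesis give subexponential algorithms for deciding such systems, and for counting when constraints have bounded size. If the counting bound extends to these wider constraints, which we state as an explicit assumption, then the hybridization number can be computed in time $2^{o(k)}$ plus a polynomial. Without this assumption we obtain the same running time whenever some optimal solution has depth at most $2^{(\log k)^{1/2-\delta}}$.

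## 1 Introduction

A phylogenetic tree describes how a set $X$ of taxa, which label its leaves, has descended from common ancestors. Trees inferred from different genes often disagree, and one cause is reticulate evolution, such as hybridization. It is natural to ask how many reticulation events are needed to explain two given trees.

For unrooted trees and undirected networks, the answer is the tree bisection and reconnection (TBR) distance [10]. Allen and Steel [1] gave a linear kernel for this distance. Kelk and Linz [12] reduced it to $11k-9$ taxa, and Kelk, Linz and Meuwese [13] to $9k-8$. The article [12] closes by asking whether the structure exposed by kernelization can also speed up exact algorithms.

We pursue this question for rooted trees, where the network is a history and must be acyclic. The least number of reticulations is then the *hybridization number*. It is NP-hard to compute [4], is characterized by acyclic agreement forests [3], and has a weighted linear kernel [5]. Acyclicity is a real obstacle, since it makes approximation comparable to Directed Feedback Vertex Set [11]. The usual reference for exact computation is the $O(3.18^k|X|)$ algorithm of Whidden, Beiko and Zeh [18], and all bounds that we know are at least exponential in $k$. Recent faster branching algorithms for rooted agreement forests [17] do not enforce acyclicity.

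In October 2026 the Exponential Time Hypothesis was refuted [2, 16]. This yields subexponential algorithms for problems that have very economical encodings as satisfiability; see [8] for an example. The gain in the exponent is roughly a factor $\sqrt{\log N}$. A linear kernel alone therefore does not help with the hybridization number, because the natural certificate of acyclicity is an ordering of $\Theta(k)$ events, which takes $\Theta(k\log k)$ bits.

In this article we bring that cost down to $O(k(\log\log k)^2)$ bits, for counting. There are three steps.

1. We describe acyclic agreement forests by local choices in a graph of polylogarithmic degree.
2. We group events into connected clusters of logarithmic size, so that only one time stamp per cluster is needed.
3. We compare stamps through short hashes and cancel all resulting errors exactly by inclusion–exclusion. There are few candidate solutions, so the total length of hash needed to expose all errors of any one candidate is small.

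The labelling of tree vertices by taxa in the first step is the one behind the lineage taxon strings of Zhang et al. [19]. Comparing numbers through their first differing bit and a hashed prefix is standard in communication complexity [15]. The third step is in the spirit of amortized equality testing [7].

The reduction (Theorem 8(i)) is unconditional. The $2^{o(k)}$ algorithm for all instances (Theorem 8(ii)) is not: it needs Assumption (C) of Section 2, a common extension of two published results, which we do not prove. In Section 5 we use only published results to obtain a $2^{o(k)}$ algorithm for instances that have a shallow optimal solution.

## 2 Preliminaries

Logarithms are to base 2. Asymptotic statements concern sufficiently large $k$; bounded $k$ is handled by exhaustive search on the kernel.

**Trees and networks.** A *tree on $X$* is a rooted binary tree whose leaves are bijectively labelled by $X$. For $B\subseteq X$, the *embedding* $T[B]$ is the minimal subtree connecting $B$. The *restriction* $T|B$ is obtained from it by suppressing vertices with one child. The *hybridization number* $h(T,T')$ is the minimum of $\sum_v(\mathrm{indeg}(v)-1)$, summed over non-root vertices, over all rooted acyclic networks on $X$ that contain subdivisions of both trees.

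**Acyclic agreement forests.** When discussing forests, we give each tree a new root, whose children are the old root and a new leaf $\rho$. An *agreement forest* is a partition $F$ of the leaves into blocks such that $T|B=T'|B$ for every block $B$, and the embeddings of the blocks are vertex-disjoint in each tree. Draw an arc from $B$ to $B'$ if, in one of the trees, the root of the embedding of $B$ is a proper ancestor of the root of the embedding of $B'$. If this digraph has no cycle, then $F$ is an *acyclic agreement forest* (AAF). It is *optimal* if it has as few blocks as possible.

**Theorem 1** [3]. *If $F$ is an optimal AAF for $T$ and $T'$, then $h(T,T')=|F|-1$.*

Take the internal vertices of both trees and the arcs between them. For each block $B$, identify the two vertices that correspond to each internal vertex of $T|B=T'|B$. The result is the *glued graph* of $F$. It is acyclic when $F$ is an AAF (see the appendix). The *depth* of $F$ is the number of vertices on a longest directed path in it.

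Deleting taxa from the trees and from the blocks of an AAF leaves an AAF of no greater depth. Indeed, embeddings only shrink, and each arc of either new digraph comes from a directed path of the old one.

**Subtrees and chains.** A sequence $(a_1,\dots,a_m)$ of taxa with parents $p_1,\dots,p_m$ is a *chain* of a tree if $p_{i+1}$ is the parent of $p_i$ for all $i\ge2$, and $p_2$ is either $p_1$ or the parent of $p_1$. If two trees have no common pendant subtree with at least two leaves, their maximal common chains are disjoint [9]. We use the following results of Bordewich and Semple.

**Theorem 2** [5]. *Replacing a common pendant subtree by one of its leaves preserves $h$. Suppose that this has been done exhaustively.*

(i) *In an optimal AAF, each maximal common chain with at least three taxa either lies in one block or consists of singleton blocks.*

(ii) *If $h\ge1$ and every such chain is shortened to two taxa, then at most $14h$ taxa remain.*

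We shorten $(a_1,\dots,a_m)$ by deleting $a_2,\dots,a_{m-1}$, and call $(a_1,a_m)$ a *pair* of weight $m-2$. Let $S_1$ and $S_2$ be the resulting trees. The *weight* of an AAF $F$ for $S_1$ and $S_2$ is $|F|-1$ plus the weights of the pairs whose two taxa lie in different blocks.

**Lemma 3.** *The minimum weight of an AAF for $S_1$ and $S_2$ is $h(T,T')$. If $T$ and $T'$ have an optimal AAF of depth at most $H$, the minimum is attained at depth at most $H$.*

*Proof.* Restrict an optimal AAF, first to the subtree-reduced trees, where it remains optimal, and then to $S_1$ and $S_2$. By Theorem 2(i) the result has weight $h(T,T')$, and its depth has not increased.

Conversely, take an AAF for $S_1$ and $S_2$. If a pair $(a,b)$ is split, restore the deleted taxa of its chain as singletons. Otherwise add them to the block $B$ containing $a$ and $b$. In both trees they attach to the path from $a$ to $b$, which lies in the embedding of $B$, and they subdivide the same edge of the common restriction in the same order. No block root changes. We obtain an AAF for the subtree-reduced trees whose number of blocks, minus one, is the given weight. ∎

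**Satisfiability and counting.** We use the refutation of the Exponential Time Hypothesis in the following form.

**Theorem 4** [2]; see also [16]. *For each fixed $w$, the satisfying assignments of a CNF formula with $N$ variables and clauses of width at most $w$ can be counted deterministically in time $2^{O(N\log\log N/\sqrt{\log N})}$.*

A *wide system* consists of $N$ Boolean variables and constraints with the following properties. Each constraint reads at most $N^{9/10}$ variables and can be evaluated in time $N^{O(1)}$. Each variable is read by at most two constraints.

**Assumption (C).** *There is a constant $c>0$ such that the solutions of a wide system can be counted in time $2^{O(N/(\log N)^c)}$.*

For constraints of bounded size, this follows from Theorem 4. Koana, Kumabe and Nederlof [14, Theorem 2.2] record that the refutations extend to deciding the satisfiability of wide systems in subexponential time, and a version for partition functions is developed in [6]. We expect (C) to follow from the same methods. We have neither derived it nor located it in exactly this form, so we treat it as an assumption.

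## 3 A local description of acyclic agreement forests

### 3.1 Lineage schemes

A *lineage labelling* $\varphi$ of a tree labels every leaf by itself, and every internal vertex by the label of one of its children. If the children of $v$ have labels $x$ and $y$, and $\varphi(v)=x$, we say that *$x$ absorbs $y$ at $v$*. The vertices with a given label form a path upwards from that leaf. Every leaf except the label of the root is absorbed exactly once.

Given lineage labellings of $S_1$ and $S_2$, a *match* consists of a vertex of $S_1$ and a vertex of $S_2$ at which the same $x$ absorbs the same $y$. A *scheme* consists of two lineage labellings and a set of matches. Only vertices in these chosen matches are called *matched*.

The *glued graph* of a scheme is obtained from the internal vertices of the two trees by identifying the two vertices of each match. The scheme is *acyclic* if this graph is. The *blocks* of a scheme are the components of the graph on the leaves that has an edge $xy$ for each match at which $x$ absorbs $y$.

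All absorptions in $S_1$ together form a spanning tree on the leaves. Hence the number of blocks, minus one, is the number of unmatched internal vertices of $S_1$.

Let $(a,b)$ be a pair, with parents $p$ and $q$ in $S_1$. Either $p=q$ or $p$ is a child of $q$. The scheme *keeps* the pair if $q$ is matched and, in addition, $p$ is matched or has label $a$. The taxa of a kept pair lie in the same block. The next theorem is proved in the appendix.

**Theorem 5.** *The blocks of an acyclic scheme form an AAF. Conversely, every AAF $F$ is the set of blocks of an acyclic scheme that has the same glued graph as $F$ and keeps every pair contained in a block.*

Define the *cost* of a scheme to be the number of unmatched internal vertices of $S_1$ plus the weights of the pairs that it does not keep. Lemma 3 and Theorem 5 give the following.

**Corollary 6.** *The minimum cost of an acyclic scheme is $h(T,T')$.*

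### 3.2 Acyclic selections

An instance of *Acyclic Selection* consists of a graph $G$ with $n$ vertices and maximum degree at most $\Delta$, and a set of at most $\Delta$ *states* for each vertex. Each state of a vertex $v$ specifies:

- a cost in $\{0,\dots,n\}$;
- at most five neighbours of $v$, its *contacts*, each with a set of permitted states;
- at most two of these contacts, its *successors*.

A *selection* chooses one state for every vertex. Its cost is the sum of the chosen costs. It is *consistent* if every contact of every chosen state is in a permitted state. Its *arcs* lead from each vertex to its successors. A consistent selection is *feasible* if its arcs contain no directed cycle.

**Theorem 7.** *Given $T$, $T'$ and $k$, in time $|X|^{O(1)}+2^{O(k/\log k)}$ we can either conclude that $h(T,T')>k$, or construct $2^{O(k/\log k)}$ instances of Acyclic Selection with $n=60k$ and $\Delta=O(\log^8 n)$. In the latter case, $h(T,T')\le k$ if and only if one of them has a feasible selection of cost at most $k$.*

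*If $h(T,T')\le k$ and some optimal AAF has depth at most $H$, then this selection can be chosen so that every directed path has at most $H$ vertices.*

*Proof.* Compute $S_1$ and $S_2$, and reject if they have more than $14k$ taxa. Cap all weights at $k+1$. Together the two trees have at most $n=60k$ vertices.

Let $s=\lceil\log^2n\rceil$. Partition each tree into $O(n/s)$ connected *pieces* of at most $2s$ vertices, by repeatedly removing a lowest subtree that still has at least $s$ vertices. Guess the label of the top vertex of every piece. There are $n^{O(n/s)}=2^{O(k/\log k)}$ guesses, and we build one instance for each.

The *inputs* of a piece $Q$ are its leaves, together with the guessed labels of the top vertices whose parent lies in $Q$. There are $O(s)$ inputs. An input *stops* in $Q$ if it is not the guessed label of the top of $Q$.

In a lineage labelling that extends the guess, every label in $Q$ is an input of $Q$. Moreover, a leaf is absorbed in $Q$ exactly when it stops in $Q$. We may therefore discard guesses in which a leaf stops in two pieces of the same tree.

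Call $u\in S_1$ and $v\in S_2$ *candidates* for each other if some leaf stops in both of their pieces. Every vertex has $O(s^2)$ candidates, and the two vertices of any match are candidates for each other.

The graph $G$ consists of both trees, with further edges from each vertex to its candidates and to their parents. It has degree $O(s^2)$. We pad it with isolated vertices. Leaves and padding vertices have a single state, with cost zero and no contacts. A state of an internal vertex $v$ records:

- the labels of its two children, chosen among the inputs of its piece;
- which of them is the label of $v$, respecting the guess if $v$ is a top vertex;
- a candidate as its *partner*, or no partner;
- if $v$ is the vertex $q$ of a pair, whether it declares that pair kept, which is allowed only if $v$ has a partner.

This gives $O(s^4)$ states. The contacts of $v$ are as follows.

- Each child must carry the recorded label. If a pair $(a,b)$ is declared kept and $p\ne q$, the child $p$ must also have a partner or have label $a$.
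- The partner must name $v$ as its partner and record the same absorption.
- The parent of $v$ and the parent of its partner, where they exist, are the successors of $v$. All their states are permitted.

A state in $S_1$ costs 1 if it has no partner, plus the weight of its pair if it has one that is not declared kept. States in $S_2$ cost nothing.

A consistent selection defines a scheme of no greater cost, up to the capping of weights. Every scheme that extends the guess arises from a selection of the same capped cost.

Each arc of the selection projects to a reversed arc of the glued graph. Conversely, from either vertex of a match we can move to the parent of either vertex, so every reversed walk in the glued graph lifts to a walk in the selection. Thus the selection is feasible exactly when the scheme is acyclic, and its paths are no longer than those of the glued graph. The result follows from Corollary 6, Lemma 3 and Theorem 5. ∎

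## 4 A counting algorithm for the hybridization number

We now state the main result.

**Theorem 8.** *Let $T$ and $T'$ be rooted binary phylogenetic trees on $X$.*

(i) *There is a randomized algorithm that decides whether $h(T,T')\le k$, with error probability $2^{-\Omega(k)}$, in time $|X|^{O(1)}+2^{O(k/\log k)}$, using an oracle that counts the solutions of wide systems with $O(k(\log\log k)^2)$ variables.*

(ii) *Under Assumption (C), the same question can be decided in randomized time $|X|^{O(1)}+2^{o(k)}$. More precisely, the exponent is $O(k/(\log k)^{c'})$ for some $c'>0$.*

Fix an instance of Acyclic Selection on the vertex set $V$, with $\Delta=(\log n)^{O(1)}$. Put
$$L=\lceil\log n\rceil,\qquad \lambda=\lceil\log\log n\rceil .$$
A state of a given vertex, or one of its neighbours, can be named with $O(\lambda)$ bits.

### 4.1 Clusters and witnesses

A *witness* consists of the following data.

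1. A consistent selection.
2. A spanning forest of $G$. Each of its components, called a *cluster*, has either one vertex or between $L$ and $2L$ vertices.
3. A number $\tau\in\{0,\dots,n\}$ for each cluster, equal to 0 for one-vertex clusters, and a number $\eta(v)\in\{0,\dots,2L-1\}$ for each vertex. The *stamp* $t(v)$ is the binary expansion of the value $\tau$ of the cluster of $v$, followed by that of $\eta(v)$. Both fields have fixed length, so all stamps have a common length $m=\log n+O(\lambda)$.
4. For each arc $e=(u,v)$, a position $j(e)$ at which $t(u)$ has a 0 and $t(v)$ has a 1.

An arc $e=(u,v)$ is *sound* if $t(u)$ and $t(v)$ agree before position $j(e)$.

**Lemma 9.** *There are at most $2^{Cn\lambda}$ witnesses, for a constant $C$. A consistent selection is feasible if and only if it belongs to a witness in which every arc is sound.*

*Proof.* There are at most $\Delta^n$ selections and $(\Delta+1)^n$ spanning forests. There are at most $(n+1)^{n/L}$ choices of the values $\tau$, at most $(2L)^n$ choices of $\eta$, and at most $m^{2n}$ choices of $j$. This proves the bound.

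Stamps strictly increase along sound arcs. So if all arcs are sound, the selection is feasible.

Conversely, take a feasible selection and process its vertices in reverse topological order. At $v$, let $R(v)$ be the set of vertices reachable from $v$, including $v$, that have not yet been put in a cluster. If $|R(v)|\ge L$, make $R(v)$ a cluster.

The set of clustered vertices is always closed under taking successors. Hence $R(v)$ is spanned by a tree of arcs directed away from $v$. When a successor $w$ of $v$ was processed, it was either clustered or had $|R(w)|<L$, and these sets only shrink. Thus $|R(v)|\le 2L-1$.

Give these clusters the values $\tau=1,2,\dots$ in reverse order of creation. Make each remaining vertex a one-vertex cluster, with $\tau=0$. Then $\tau$ never decreases along an arc.

A directed path on which $\tau$ is constant has fewer than $2L$ vertices. For $\tau>0$ this holds because the path stays in one cluster. For $\tau=0$ it holds because the path lies in $R(v)$, where $v$ is its first vertex and $|R(v)|<L$. Let $\eta(v)$ be $2L$ minus the largest number of vertices on such a path starting at $v$.

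Stamps now strictly increase along every arc. Choosing $j(e)$ to be the first position where the two stamps differ makes every arc sound. ∎

### 4.2 Cancelling the unsound witnesses

For every ordered pair $e$ of adjacent vertices, choose an independent, uniformly random function $g_e$ from bit strings of length less than $m$ to bit strings of length $m$. The tables of these functions have polynomial size.

Given a witness, an arc $e$ and an end $z$ of $e$, let $\pi$ consist of the first $j(e)-1$ bits of $t(z)$. The *tag* of $e$ at $z$ is $g_e(\pi)$ followed by $\pi$. The two tags of $e$ are equal exactly when $e$ is sound. For an unsound arc, let $r(e)\le 2m$ be the first position where its tags differ.

**Lemma 10.** *With probability at least $1-2^{-n}$, every witness satisfies*
$$\sum_{e\text{ unsound}}r(e)\le 2Cn\lambda+10n. \tag{1}$$

*Proof.* Fix a witness. The variables $r(e)$ are independent. For $i\le m$ we have $\Pr[r(e)=i]=2^{-i}$, and $\Pr[r(e)>m]=2^{-m}$. Hence
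$$\mathbb E\,2^{r(e)/2}\le\sum_{i\ge1}2^{-i/2}+2^{-m}2^{m}<4 .$$
There are at most $2n$ arcs. By Markov's inequality, (1) fails with probability at most $4^{2n}2^{-Cn\lambda-5n}=2^{-Cn\lambda-n}$. Now sum over all witnesses, using Lemma 9. ∎

A *marked witness* is a pair $(\omega,U)$, where $\omega$ is a witness and $U$ is any set of its unsound arcs. For each integer $\gamma$, put
$$Z_\gamma=\sum_{(\omega,U)\,:\ \omega\text{ has cost }\gamma}(-1)^{|U|}. \tag{2}$$
A witness contributes 1 to this sum if all its arcs are sound, and 0 otherwise. By Lemma 9, $Z_\gamma>0$ if and only if there is a feasible selection of cost $\gamma$.

The advantage of (2) is that we never have to verify soundness. An unmarked arc needs no comparison of tags, and a marked arc $e$ needs only $r(e)$ bits from each end.

### 4.3 Transcripts

A stamp is held in one place in its cluster, while tags are needed at the ends of arcs. We describe this transfer by messages, without yet turning them into Boolean variables.

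In a marked witness, the *record* of a vertex $v$ contains its state, the number $\eta(v)$, and a list of the arcs at $v$. For each arc $e$, the list gives its other end, its direction, the position $j(e)$, and a string. The string consists of the first $r(e)$ bits of the tag at $v$ if $e$ is marked, and is empty otherwise.

For a subtree $D$ of $G$, let its *centre* $z(D)$ be the first vertex, in a fixed order on $V$, whose removal leaves components of size at most $|D|/2$. The *packet* $P(D)$ describes $D$ as a tree rooted at $z(D)$, together with the records of its vertices. We use a fixed canonical encoding that spends $O(\lambda)$ bits on each edge of $D$.

The *transcript* of a marked witness consists of the following messages.

- For each cluster $D$, the centre $z(D)$ sends $P(D)$ to itself. If $|D|>1$, it includes the value $\tau$.
- A vertex $v$ that receives $P(D)$ sends $P(D')$ to $z(D')$ for each component $D'$ of $D-v$.
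- Each vertex sends a *notice* containing its state to each of its contacts. A notice to a successor also contains $j(e)$ and the sender's string for that arc $e$.

Messages with the same sender and receiver are joined into one, and all contents are encoded in a self-delimiting way. The *size* of a set of messages is the sum, over its messages, of
$$\lambda\cdot\operatorname{dist}_G(\text{sender},\text{receiver})+(\text{number of bits in the content}).$$

**Lemma 11.** *Each vertex has a polynomial-time test, depending only on the messages that it sends and receives, with the following property. The sets of messages passing all tests are exactly the transcripts, and these are in bijection with the marked witnesses.*

*In a transcript, every message travels a distance of at most $L$, and each vertex sends and receives $(\log n)^{O(1)}$ bits in total. If (1) holds for all witnesses, every transcript has size $O(n\lambda^2)$.*

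*Proof.* Besides checking that messages are correctly encoded, the vertex $v$ checks the following.

(a) It receives exactly one packet, and this describes a subtree $D$ with centre $v$. It reads its own record from this packet.

(b) If the packet came from $v$ itself, then $|D|=1$ or $L\le|D|\le2L$. In this case $v$ computes the stamps of all vertices of $D$. For every arc $e$ in every record, it checks that bit $j(e)$ of that vertex's stamp is 0 for an outgoing arc and 1 for an incoming arc. It also checks that the listed string is a prefix of the corresponding tag.

(c) The outgoing arcs in its record lead exactly to the successors of its state. The packets it sends to other vertices, and its notices, are exactly those prescribed above.

(d) Its state is permitted by every notice it receives. The incoming arcs in its record are exactly those announced in these notices, with the same positions $j(e)$. For each such arc, the two strings are either both empty, or have equal length and differ in precisely their last bit.

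Every transcript passes these tests. Conversely, suppose that a set of messages passes them.

A packet received from another vertex describes a proper subtree of the tree in the sender's packet. Following senders backwards from any vertex therefore leads to a unique vertex that sent a packet to itself. By (c) and induction on $|D|$, every vertex of a tree $D$ whose packet is delivered receives a packet derived from $P(D)$. Since every vertex receives exactly one packet, the trees in the self-addressed packets partition $V$.

These trees and their records define the clusters, the stamps and the selection. Tests (b)–(d) show that they form a witness. An arc with nonempty strings has tags that first differ at the last position of those strings. It is therefore unsound, and the strings have length $r(e)$. Marking precisely these arcs gives the unique marked witness with the given transcript.

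It remains to prove the bounds. The vertex $z(D)$ is adjacent to each component $D'$ of $D-z(D)$. So $P(D')$ travels a distance of at most $|D'|\le L$. Each vertex takes part in $O(\Delta)$ messages, and each message contains at most $2L$ records of $O(\Delta m)$ bits.

By (1), all records together have $O(n\lambda)$ bits. Sizes halve at each step, so each vertex lies in $O(\log L)=O(\lambda)$ packets. The contents of the packets therefore have $O(n\lambda^2)$ bits, and the distances they travel sum to $O(n\lambda)$. Notices contribute $O(n\lambda)$ to the size, and the values $\tau$ contribute $O((n/L)\log n)=O(n)$. ∎

### 4.4 From transcripts to wide systems

Naming the receiver of every message would cost $\Theta(n\log n)$ bits. We avoid this by encoding all messages between two large groups of vertices together.

**Lemma 12.** *Suppose that (1) holds for all witnesses. Then all the numbers $Z_\gamma$ can be computed in time $2^{O(\sqrt n)}$ from the numbers of solutions of $2^{O(\sqrt n)}$ wide systems, each with $O(n\lambda^2)$ variables.*

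*Proof.* Partition $V$ into $K=\lceil n^{1/5}\rceil$ groups $V_1,\dots,V_K$ of nearly equal size. For $0\le d\le L$, let $E_{ijd}$ be the set of pairs in $V_i\times V_j$ at distance $d$. The *type* of a transcript lists:

- the number $a_{ijd}$ of messages whose sender and receiver form a pair in $E_{ijd}$;
- the total length $b_{ij}$ of the contents sent from $V_i$ to $V_j$;
- the total cost $\gamma_i$ of the states in $V_i$;
- the number $u_i$ of marked arcs with tail in $V_i$.

There are $2^{O(K^2L\log n)}=2^{O(\sqrt n)}$ possible types. We keep only those that obey the bounds of Lemma 11. That is, the total size is $O(n\lambda^2)$, and each group sends and receives at most $n^{4/5}(\log n)^{O(1)}$ messages and bits. Every transcript has one of these types.

Fix a type. For each $(i,j,d)$, the pairs that carry a message form an $a_{ijd}$-element subset of $E_{ijd}$. Encode it by its lexicographic rank, using $\lceil\log\binom{|E_{ijd}|}{a_{ijd}}\rceil$ variables. Use $b_{ij}$ more variables for the contents sent from $V_i$ to $V_j$, listed in a fixed order of the pairs.

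For each group $V_i$ introduce one constraint. It reads all variables belonging to messages from or to $V_i$, and rejects invalid encodings. It then runs the tests of Lemma 11 for all vertices in $V_i$, and checks $\gamma_i$ and $u_i$. This takes polynomial time. The solutions are in bijection with the transcripts of the chosen type.

We now count the variables. Put $a_d=\sum_{i,j}a_{ijd}$. At most $n\Delta^d$ ordered pairs are at distance $d$. For $a_d>0$ we therefore have
$$\sum_{i,j}\log\binom{|E_{ijd}|}{a_{ijd}}\le\log\binom{n\Delta^d}{a_d}\le a_d\log\frac{en\Delta^d}{a_d}\le a_d\,d\log(2\Delta)+2^{-d}n\log e .$$
The last step uses $a\log(ex/a)\le x\log e$ with $x=2^{-d}n$. Since $\log\Delta=O(\lambda)$, summing over $d$ gives $O(n\lambda^2)$. The contents need $O(n\lambda^2)$ variables, and rounding adds at most $K^2(L+1)$.

Add dummy variables, each forced to zero by its own constraint, so that there are $N=\Theta(n\lambda^2)$ variables in total. Each variable is read at most twice. A group constraint reads $n^{4/5}(\log n)^{O(1)}\le N^{9/10}$ variables. So the system is wide.

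All transcripts of one type have the same cost $\sum_i\gamma_i$ and the same sign $(-1)^{\sum_iu_i}$. Adding the numbers of solutions with these signs gives (2). ∎

*Proof of Theorem 8.* Apply Theorem 7. For each resulting instance, choose the functions $g_e$ and compute the numbers $Z_\gamma$ by Lemma 12. Accept if $Z_\gamma>0$ for some instance and some $\gamma\le k$.

By Lemma 10, inequality (1) holds in all instances simultaneously, except with probability $2^{O(n/\log n)}2^{-n}=2^{-\Omega(k)}$. In that event the answer is correct, by (2), Lemma 9 and Theorem 7. This proves (i).

Under (C), each oracle call takes time $2^{O(k(\log\log k)^2/(\log k)^c)}$. Part (ii) follows, for any $c'<\min\{c,1\}$. ∎

We can find an optimal selection by fixing the states of the vertices one at a time, repeating calls to keep the error probability small. This gives an optimal AAF, and hence an optimal network [3].

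The result also applies to unrooted input. The *root-uncertain hybridization number* of two unrooted binary trees is the minimum of $h$ over all ways of rooting them on an edge [10]. Trying all $O(|X|^2)$ pairs of rootings gives the following.

**Corollary 13.** *Under Assumption (C), the root-uncertain hybridization number $k$ of two unrooted binary trees can be computed in randomized time $2^{o(k)}|X|^{O(1)}$.*

## 5 An unconditional algorithm for shallow forests

The machinery of Section 4 is needed only because an optimal history may contain a very long sequence of nested events. When it does not, Theorems 4 and 7 suffice.

**Theorem 14.** *Fix $0<\delta<1/2$. There is a deterministic algorithm with running time*
$$|X|^{O(1)}+2^{O(k\log\log k/(\log k)^{\delta})}$$
*that accepts only if $h(T,T')\le k$. It does accept if $h(T,T')\le k$ and some optimal AAF has depth at most $H=2^{(\log k)^{1/2-\delta}}$.*

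*Proof.* Apply Theorem 7. A selection of cost at most $k$ uses at most $k/\log n$ states of cost greater than $\log n$. Guess these states and their vertices, in $2^{O(n\lambda/\log n)}$ ways. Subtract their costs from the budget, and delete all other expensive states.

Choose a constant $t$ such that $q=\lceil\Delta^{1/t}\rceil=O((\log n)^{1/2-\delta})$. Write the index of each vertex's state with $t$ digits in base $q$. Represent each digit by $q$ variables, exactly one of which is true. This last condition takes $O(q)$ auxiliary variables and clauses of width at most 3.

The statement that $v$ is in a given state is now a conjunction of $t$ variables. So invalid indices and inconsistent pairs of states can be forbidden by clauses of width at most $2t$.

Give each vertex a height of $\lceil\log H\rceil$ bits, and two more strings of this length to hold the heights of its successors. Clauses of width $t+2$ force these copies to be correct. Circuits of size $O(\log H)$ at each vertex require every successor to be higher.

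Finally, give each vertex $O(\lambda)$ bits for its remaining cost, determined by its state through clauses of width $t+1$. An adder tree with $O(n\lambda)$ gates checks the budget.

The resulting formula has bounded width and $O(k(\log k)^{1/2-\delta})$ variables. Every solution gives a feasible selection of cost at most $k$. Every such selection whose directed paths have at most $H$ vertices gives a solution for the appropriate guess. Theorem 4 completes the proof. ∎

## 6 Discussion and future work

The first task is to remove Assumption (C) from Theorem 8(ii). Much less than (C) is needed. Any algorithm that counts the solutions of wide systems in time $2^{o(N/(\log\log N)^2)}$ gives a $2^{o(k)}$ algorithm for the hybridization number. A decision algorithm is not enough for our argument, because the unsound witnesses disappear only through the signs in (2). Randomness is used only in Lemma 10, and an efficient construction of suitable functions $g_e$ would make the reduction deterministic.

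We do not expect these algorithms to be practical. It remains open whether the local description in Section 3 can lower the constant 3.18 in an algorithm that could be implemented.

Section 4 uses nothing about trees. It applies to any problem that can be expressed as Acyclic Selection with $O(k)$ vertices and polylogarithmic degree. Two natural candidates are the hybridization number of two nonbinary trees, and that of three binary trees, which is known to be computable in single-exponential time [9]. Can either be described locally in this way?

## Appendix: Proof of Theorem 5

*From schemes to forests.* Take an acyclic scheme. Process its matches in an order in which every match comes after all matches below it in either tree. Start with singleton blocks, and merge two blocks at each match. We maintain the following invariant for every current block $B$.

- The restrictions $S_1|B$ and $S_2|B$ are equal.
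- Every vertex of $S_i[B]$ has its label in $B$.
- Exactly one leaf $x\in B$ has not been absorbed at a processed match, and the roots of both embeddings have label $x$.
- If $|B|>1$, these two roots form a processed match.

Suppose that $x$ absorbs $y$ at the next match $(u_1,u_2)$. The leaf $y$ is absorbed nowhere else. The leaf $x$ can be absorbed only above $u_1$ and $u_2$, and hence not at a processed match. So $x$ and $y$ are the distinguished leaves of two different blocks.

In $S_i$, the roots of these blocks lie on the paths labelled $x$ and $y$. Each root is a leaf or belongs to a processed match, so both lie strictly below $u_i$, on different sides of it. The embedding of the union of the blocks therefore has root $u_i$, and every added vertex is labelled $x$ or $y$. In both trees, the restriction to the union is obtained by joining the two old restrictions under a new root. The invariant is preserved.

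At the end, the first two properties show that the blocks form an agreement forest. A singleton block has no outgoing arc. An arc between two other blocks gives a directed path in the glued graph between the matches at their roots. So the forest is acyclic.

*From forests to schemes.* Let $F$ be an AAF. Order its blocks so that every arc goes from an earlier block to a later one. Order the leaves block by block, and label each vertex of either tree by the first leaf below it. This defines two lineage labellings.

Let $v$ be a vertex of $S_i[B]$. Any other block with a leaf below $v$ has its whole embedding strictly below $v$, and so comes after $B$. Hence the label of $v$ is the first leaf of $B$ below $v$.

It follows that the two vertices corresponding to an internal vertex of $S_1|B=S_2|B$ form a match. Choose all these matches. The scheme then has the same blocks and the same glued graph as $F$.

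A cycle in the glued graph would give a cyclic sequence of matches, each above the next in one of the trees. Each such step either descends within the common restriction of one block or moves to a later block. So there is no cycle.

Finally, let a pair $(a,b)$ lie in a block $B$, with parents $p$ and $q$ in $S_1$. Then $q$ is a branching vertex of $S_1[B]$, and is therefore matched. The vertex $p$ also lies on $S_1[B]$. Either it is a branching vertex, and is matched, or $a$ is the only leaf of $B$ below it, and its label is $a$. Thus the scheme keeps the pair. ∎
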